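\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Trees and longest paths in sparse random graphs]{Bounded degree trees and longest paths in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that among trees of bounded degree, the path is asymptotically the hardest to embed in a sparse random graph. More precisely, there is an absolute constant $C_0$ such that for every constant $c\ge\Delta^{C_0}$, with high probability $G(n,c/n)$ simultaneously contains all trees of maximum degree at most $\Delta$ on at most $L-o(n)$ vertices, where $L$ is the order of its longest path. Hence for fixed $\Delta$ and $\eps\to0$, the average degree needed to contain all such trees on $(1-\eps)n$ vertices is $\log(1/\eps)+\log\log(1/\eps)+o(1)$. For every $\Delta$ and all sufficiently small $\eps$, this confirms and sharpens a prediction of Alon, Krivelevich and Sudakov.

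The proof uses two peeling processes to isolate the vertices which are difficult to cover. We cover these with a small part of the tree, and embed the rest by a recent theorem on spanning trees in regular expanders.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Long paths in the binomial random graph $G(n,c/n)$ are by now well understood when $c$ is a large constant. Ajtai, Koml\'os and Szemer\'edi~\cite{AKSz} and Fernandez de la Vega~\cite{FV79} showed that whp\footnote{An event holds \emph{with high probability} (whp) if its probability is $1-o(1)$ as $n\to\infty$.} there is a path which misses only a small proportion of the vertices. Frieze~\cite{Frieze} proved that this proportion is asymptotic to $ce^{-c}$ as $c\to\infty$, so that vertices of degree at most one are the main obstruction. Anastos and Frieze~\cite{AF} showed that for large $c$ the order of the longest path, divided by $n$, converges to a constant $f(c)$, and Anastos~\cite{Anastos} extended this to all $c\ge20$.

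Much less is known for other trees. Fernandez de la Vega~\cite{FV88} embedded any given tree of bounded degree whose order is a small multiple of $n$. Alon, Krivelevich and Sudakov~\cite{AKS} proved that whp $G(n,c/n)$ contains \emph{all} trees of maximum degree at most $\Delta$ on $(1-\eps)n$ vertices, for some $c=O(\Delta^3\eps^{-1}\log\Delta\log^2(2/\eps))$. Using a theorem of Haxell~\cite{Haxell}, Balogh, Csaba, Pei and Samotij~\cite{BCPS} reduced this to $c=O(\Delta\log\Delta+\Delta\eps^{-1}\log(1/\eps))$. As functions of $\eps$, both bounds are exponentially larger than the one for paths. Alon, Krivelevich and Sudakov~\cite[Section~6]{AKS} suggested that the truth should resemble the case of the longest path, and predicted that $c=O(\Delta\log(1/\eps))$ suffices.

Two conjectures on spanning trees from the same paper have since been proved. Montgomery~\cite{Montgomery} showed that whp $G(n,C\log n/n)$ contains all spanning trees of bounded degree. Very recently, it was shown in~\cite{Spanning} that the same is true of every regular graph whose spectral ratio is large in terms of~$\Delta$. The latter theorem can be applied in $G(n,c/n)$ after discarding the vertices of unusual degree, but these far outnumber the vertices missed by a longest path.

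In this paper we show that, once $c$ is large in terms of $\Delta$, the comparison with the longest path is exact up to $o(n)$ vertices. A general tree cannot simply imitate the path. For example, a tree without vertices of degree two cannot cover the middle one of three consecutive vertices of degree two in the host graph. It turns out that a tree can always make up for such losses by placing leaves on vertices of degree one.

\subsection{Setup}
We write $|T|$ for the number of vertices of a tree $T$. For a graph $G$, let $L(G)$ be the number of vertices of a longest path in $G$.

\begin{definition}
Given an integer $\Delta\ge2$, a \emph{$\Delta$-tree} is a tree of maximum degree at most~$\Delta$. Let $u_\Delta(G)$ be the largest integer $t$ such that $G$ contains a copy of every $\Delta$-tree on at most $t$ vertices. For $0<\eps\le1/2$ we set
\[
c^*(\Delta,\eps)\coloneqq\inf\big\{c>0: \text{whp } u_\Delta(G(n,c/n))\ge(1-\eps)n\big\}.
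\]
\end{definition}

Clearly $u_\Delta(G)\le u_2(G)=L(G)$. The results of~\cite{Anastos,AF,Frieze} quoted above state that $L(G(n,c/n))/n\to f(c)$ in probability for every $c\ge20$, and that\begin{equation}\label{eq:frieze}
\frac{1-f(c)}{ce^{-c}}\to1\qquad\text{as }c\to\infty.
\end{equation}

\subsection{Main results: trees and paths in sparse random graphs}\label{sec:results}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $\Delta\ge2$ and $c\ge\Delta^{C_0}$ be constants and let $G=G(n,c/n)$. Then whp
\[
u_\Delta(G)=L(G)-o(n).
\]
\end{theorem}

In particular $u_\Delta$ has a scaling limit, which does not depend on $\Delta$.

\begin{corollary}\label{cor:limit}
If $c\ge\Delta^{C_0}$, then $u_\Delta(G(n,c/n))/n\to f(c)$ in probability.
\end{corollary}

In terms of the average degree required for trees of a given order, we obtain the following.

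\begin{corollary}\label{cor:threshold}
For all $\Delta\ge2$ and $0<\eps\le1/2$ we have
\[
c^*(\Delta,\eps)\le\max\big\{\Delta^{C_0},\,2\log(1/\eps)\big\}.
\]
Furthermore, as $\eps\to0$, uniformly for $2\le\Delta\le(\log(1/\eps))^{1/C_0}$,
\[
c^*(\Delta,\eps)=\log(1/\eps)+\log\log(1/\eps)+o(1).
\]
\end{corollary}

Thus the bound predicted in~\cite{AKS} holds whenever $\eps\le\exp(-\Delta^{C_0})$, and in this range its factor $\Delta$ is not needed. For larger $\eps$ we only obtain the bound $\Delta^{C_0}$, so we do not prove the predicted linear dependence on $\Delta$ there.

\subsection{Key proof techniques}
A first peeling process finds the \emph{strong core} of Anastos~\cite{Anastos}, and leaves behind small clusters around the vertices of low degree. We split the tree along an edge into a small part $T_1$ and a large part $T_2$, and show that $T_1$ covers the clusters essentially as well as a longest path does. A second peeling process finds the vertices which prevent the remaining graph from being almost regular, and these are also covered by $T_1$. For both steps we use the embedding method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Haxell}, together with a version of Montgomery's technique~\cite{Montgomery} for covering a set in stages. The tree $T_2$ is then embedded using the theorem of~\cite{Spanning}.

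That theorem does not let us choose the image of any vertex, so we still have to join $T_1$ to~$T_2$. We observe that since $T_1$ can cover \emph{any} small set, the relevant vertex of $T_2$ cannot be confined to a small set. Consequently there are quadratically many pairs which would complete the tree. Sprinkling finds one of them with a failure probability small enough for a union bound over all trees.

\subsection{Paper overview}
Section~\ref{sec:prelim} fixes the parameters and collects some preliminary results. In Section~\ref{sec:core} we introduce the strong core and state a deterministic result (Theorem~\ref{thm:oneedge}), from which the results of Section~\ref{sec:results} are deduced in Section~\ref{sec:proofs}.

Section~\ref{sec:partial} reduces Theorem~\ref{thm:oneedge} to two main lemmas. Both rely on a covering algorithm which we analyse in Section~\ref{sec:cover}, and they are proved in Sections~\ref{sec:red} and~\ref{sec:second} respectively. We discuss open problems in Section~\ref{sec:concluding}. The routine probabilistic estimates can be found in Appendix~\ref{app:prob}, and the construction of a regular subgraph in Appendix~\ref{app:regular}.

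\section{Preliminaries and Notation}\label{sec:prelim}

From now on $C_0$ is a sufficiently large absolute constant, and we fix $\Delta\ge2$, $c\ge\Delta^{C_0}$ and $0<\delta\le1/100$. We assume that $n$ is large in terms of $c$ and $\delta$. Terms $O(\cdot)$ and $o(\cdot)$ may depend on $c,\Delta,\delta$, but never on the tree to be embedded. Logarithms are natural unless a base is given. We set
\[
D\coloneqq\lceil c^{1/100}\rceil,\qquad \eta\coloneqq D^{-1},\qquad \theta\coloneqq D^{-8},\qquad K\coloneqq\lceil c^{3/4}\rceil,\qquad m\coloneqq\lceil n/\sqrt c\,\rceil.
\]
We will use without comment that $D\ge\Delta^{20}$ and that $c$ and $D$ exceed any absolute constant which appears in the proof.

\subsection{Typical properties}
We generate $G=G(n,c/n)$ on $V=\{1,\dots,n\}$ as the union of independent graphs $G_1=G(n,p_1)$ and $G_2=G(n,p_2)$, where
\[
p_2=\frac{12}{\theta n}\qquad\text{and}\qquad(1-p_1)(1-p_2)=1-\frac cn.
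\]
Note that $p_1\ge c/(2n)$. We write $L=L(G)$ and $U_0\coloneqq\{1,\dots,\lceil\eta n\rceil\}$. A vertex is \emph{typical} if
\begin{itemize}
\item its degree in $G$ lies between $(1-\eta)c$ and $(1+\eta)c$;
\item in $G$ it has between $\eta c/2$ and $2\eta c$ neighbours in $U_0$;
\item its degree in $G_2$ is at most $K/2$.
\end{itemize}
We denote the all-ones matrix by $J$ and the spectral norm by $\|\cdot\|$.

\begin{lemma}\label{lem:typical}
Whp the following hold.
\begin{enumerate}[label=\textnormal{\textbf{(P\arabic*)}}]
\item\label{P:joined} Any two disjoint sets of $m$ vertices are joined by an edge of $G_1$.
\item\label{P:sparse} Every $X\subseteq V$ spans at most $(\sqrt c+3c|X|/n)|X|$ edges of $G$.
\item\label{P:typical} All but at most $n/c$ vertices are typical.
\item\label{P:spectral} The adjacency matrix $M$ of the subgraph of $G$ induced by the typical vertices satisfies $\|M-\frac cnJ\|\le\eta c/2$.
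\item\label{P:low} $G$ has at most $2e^{-c}n$ isolated vertices and at least $ce^{-c}n/2$ vertices of degree one, and $L\ge0.9n$.
\end{enumerate}
\end{lemma}

We prove this lemma in Appendix~\ref{app:prob}.

\subsection{Spanning trees in expanders}
For a regular graph $H$, let $\lambda(H)$ be the norm of its adjacency matrix restricted to the vectors with sum zero. We use the main theorem of~\cite{Spanning} as a black box.

\begin{theorem}[\cite{Spanning}]\label{thm:blackbox}
There is an absolute constant $C$ such that for every $\Delta\ge2$, every $d$-regular graph $H$ with $d/\lambda(H)\ge C\Delta^4$ contains every $\Delta$-tree on $|V(H)|$ vertices.
\end{theorem}

By attaching a path to a leaf, any $\Delta$-tree can be extended to a $\Delta$-tree of any larger order, so the theorem also applies to smaller trees.

\section{The strong core}\label{sec:core}

The following process is due to Anastos~\cite{Anastos}, who calls the final set of black vertices the \emph{strong $K$-core}.

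\begin{definition}[Peeling process]\label{def:peeling}
Initially all vertices of $G$ are black. As long as there is a vertex which is not red and has fewer than $K$ black neighbours, we colour it red and colour its black neighbours blue. Let $R$ and $B$ be the final sets of red and black vertices respectively. A \emph{cluster} is a component of $G-B$, and its \emph{weight} is the number of its red vertices.
\end{definition}

Observe that a red vertex has no neighbours in $B$, whereas every other vertex has at least $K$. In particular every vertex of degree less than $K$ is red. Clusters of large weight are rare, as we show in Appendix~\ref{app:prob} by adapting the argument given in~\cite{Anastos} for $K=4$. Let us fix an integer $s_0\ge1$ with $e^{-0.8c(s_0+1)}\le\delta$.

\begin{lemma}\label{lem:clusters}
Whp $|B|\ge0.99n$, and for each $1\le s\le s_0+1$ at most $e^{-0.8cs}n$ red vertices lie in clusters of weight at least $s$.
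\end{lemma}

We call the pair $(G_1,G_2)$ \emph{good} if it satisfies the conclusions of Lemmas~\ref{lem:typical} and~\ref{lem:clusters}. For $X\subseteq V$, let $F_X$ be the union of $G_1$ and those edges of $G_2$ which meet $X$. We define
\[
W\coloneqq R\cup\{v\in V: v\text{ is not typical}\}\qquad\text{and}\qquad F\coloneqq F_W.
\]
Thus $F$ contains $G_1$ and all edges of $G$ at red vertices, and every vertex loses at most $K/2$ edges when we pass from $G$ to $F$. For a good pair we have $|W|\le\theta n$.

The next theorem says that $F$ contains every tree of interest apart from a single edge, and that there is a great deal of freedom in the position of this edge.

\begin{theorem}\label{thm:oneedge}
Suppose that $(G_1,G_2)$ is good and let $T$ be a $\Delta$-tree with $n/2\le|T|\le L-5\delta n$. For every $v\in V\setminus W$ and every $Z\subseteq V$ with $|Z|\le\theta n$, there is a vertex $u\notin W\cup Z\cup\{v\}$ such that $F+uv$ contains a copy of $T$.
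\end{theorem}

Sections~\ref{sec:partial} to~\ref{sec:second} are devoted to its proof.

\section{Sprinkling: Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a tree $T$ on at most $n$ vertices and a set $X\subseteq V$, let $\Pi(T,X)$ be the set of pairs $uv$ of distinct vertices of $V\setminus X$ such that $F_X+uv$ contains $T$. This set is determined by $G_1$ and the edges of $G_2$ which meet $X$, so it is independent of $G_2-X$. Hence the probability that $|\Pi(T,X)|\ge\theta n^2/4$ but no pair of $\Pi(T,X)$ is an edge of $G_2$ is at most
\[
\exp(-p_2\theta n^2/4)=e^{-3n}.
\]
There are $2^n$ sets $X$ and, up to isomorphism, at most $4^n$ trees $T$. Therefore whp, for all $T$ and $X$ simultaneously,
\begin{equation}\label{eq:sprinkle}
|\Pi(T,X)|\ge\theta n^2/4\quad\Longrightarrow\quad G\text{ contains }T.
\end{equation}

Assume that~\eqref{eq:sprinkle} holds and that $(G_1,G_2)$ is good. Let $T$ be a $\Delta$-tree with $|T|\le L-5\delta n$. Since $L-5\delta n\ge0.85n$, after extending $T$ we may assume that $|T|\ge n/2$. Given $v\notin W$, consider $Z=\{u: uv\in\Pi(T,W)\}$. If $|Z|\le\theta n$, then Theorem~\ref{thm:oneedge} provides a vertex $u\notin Z$ with $uv\in\Pi(T,W)$, which is impossible. It follows that
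\[
|\Pi(T,W)|\ge\tfrac12(n-|W|)\theta n\ge\theta n^2/4,
\]
and so $G$ contains $T$. We have shown that whp $L-5\delta n\le u_\Delta(G)+1\le L+1$. Since $\delta$ can be arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:limit} and~\ref{cor:threshold}]
Corollary~\ref{cor:limit} is immediate from Theorem~\ref{thm:main}. As $u_\Delta$ is increasing under the addition of edges, for $c\ge\Delta^{C_0}$ we deduce that $c^*(\Delta,\eps)\le c$ if $1-f(c)<\eps$, and that $c^*(\Delta,\eps)\ge c$ if $1-f(c)>\eps$.

For $c=\max\{\Delta^{C_0},2\log(1/\eps)\}$, equation~\eqref{eq:frieze} gives $1-f(c)\le2ce^{-c}<e^{-c/2}\le\eps$, which proves the first statement of Corollary~\ref{cor:threshold}. For the second, fix $\gamma>0$ and let $c_\pm=\log(1/\eps)+\log\log(1/\eps)\pm\gamma$. For small $\eps$ we have $c_\pm\ge\Delta^{C_0}$, and~\eqref{eq:frieze} gives $1-f(c_\pm)=(e^{\mp\gamma}+o(1))\eps$. Hence $c_-\le c^*(\Delta,\eps)\le c_+$.
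\end{proof}

\section{Partial embeddings}\label{sec:partial}

Until the end of Section~\ref{sec:second} we fix a good pair $(G_1,G_2)$ and $T,v,Z$ as in Theorem~\ref{thm:oneedge}. All embeddings are into $F$, and $N(X)$ denotes the set of vertices, possibly in $X$, which have a neighbour in $X$ in the graph $F$.

\subsection{Splitting and ordering the tree}
Root $T$ arbitrarily, and let $t_1$ be a vertex furthest from the root whose subtree $T_1$ of descendants (including $t_1$) has at least $n/D^2$ vertices. Then
\[
n/D^2\le|T_1|\le\Delta n/D^2+1\le\eta n/8.
\]
In particular $t_1$ has a parent $t_2$, and $T_2\coloneqq T-T_1$ is a tree. We regard $T_1$ as rooted at $t_1$, so that each of its vertices has at most $\Delta-1$ children. A \emph{leaf} is a vertex without children.

We order $T_1$ by a depth-first search which visits the children of each vertex in increasing order of the size of their subtrees. Consider an initial segment of this order, with last vertex~$z$. Any vertex $w\ne z$ of the segment which has a child outside it is an ancestor of $z$, and the subtree of $w$ is at least twice as large as that of its child in the direction of $z$. Hence there are at most $\log_2n$ such vertices, and only $O(\log n)$ edges of $T_1$ leave the segment.

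\subsection{Rooms and claims}
We will use the following form of the method of~\cite{FP,Haxell}. The possibility of undoing earlier steps, which is part~(2) of Proposition~\ref{prop:FP}, is known as rolling back (see e.g.~\cite{DKN,Montgomery}).

\begin{definition}
A \emph{room} is a pair $(U,A)$ with $U\subseteq A\subseteq V$ such that $|U|\ge\eta n/2$ and every vertex of $A$ has at least $K/3$ neighbours in $U$ in the graph $F$.

A \emph{claim} is an ordered pair $(x,y)\in A\times U$ with $xy\in E(F)$. We say that $x$ \emph{claims}~$y$. For a set $\cC$ of claims, let $Y(\cC)$ be the set of claimed vertices and let $k_\cC(x)$ be the number of claims made by $x$. We call $\cC$ \emph{valid} if no vertex is claimed twice, $k_\cC(x)\le2D$ for all $x$, and for all $X\subseteq A$ with $|X|\le2m$,
\[
\sigma(X)\coloneqq\big|(N(X)\cap U)\setminus Y(\cC)\big|-\sum_{x\in X}\big(2D-k_\cC(x)\big)\ge0.
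\]
\end{definition}

\begin{proposition}\label{prop:FP}
In any room the following hold.
\begin{enumerate}
\item The empty set of claims is valid.
\item Every subset of a valid set is valid.
\item If $\cC$ is valid, $|\cC|\le\eta n/4$, $x\in A$ and $k_\cC(x)<2D$, then there is $y\notin Y(\cC)$ such that $\cC\cup\{(x,y)\}$ is valid.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $|N(X)\cap U|<2D|X|$ for some $X\subseteq A$ with $|X|\le2m$. The set $X\cup(N(X)\cap U)$ has at most $3D|X|\le6Dm$ vertices, so by~\ref{P:sparse} it spans at most $60D^2\sqrt c\,|X|$ edges. But it spans at least $K|X|/6$ edges, a contradiction.

(2) Removing a claim $(x,y)$ leaves $\sigma(X)$ unchanged if $x\in X$, and does not decrease it otherwise.

(3) Call $X\subseteq A$ \emph{tight} if $|X|\le2m$ and $\sigma(X)=0$. If $m\le|X|\le2m$, then~\ref{P:joined} gives $\sigma(X)\ge|U|-3m-|\cC|-4Dm>0$, so tight sets have fewer than $m$ elements. Since $\sigma$ is submodular, it follows that the union of two tight sets is tight. Let $X^*$ be the union of all tight sets which do not contain $x$. As $\sigma(X^*)=0\le\sigma(X^*\cup\{x\})$, the vertex $x$ has a neighbour $y\in U\setminus(Y(\cC)\cup N(X^*))$. Adding $(x,y)$ does not change $\sigma(X)$ if $x\in X$ or if $X$ is tight, and decreases it by at most one otherwise.
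\end{proof}

\begin{definition}[State]
A \emph{state} in the room $(U,A)$ is a triple $(S,\varphi,\cC)$, where $S$ is the vertex set of a subtree of $T_1$ containing $t_1$, the map $\varphi$ is an embedding of this subtree, and $\cC$ is a valid set of claims, such that
\begin{enumerate}[label=\textnormal{\textbf{(S\arabic*)}}]
\item $Y(\cC)=\varphi(S)\cap U$, and every claim is an edge of the embedded subtree;
\item every vertex of $S$ with a child outside $S$ is mapped to $A$.
\end{enumerate}
The state is \emph{thin} if $O(n^{2/3})$ edges of $T_1$ leave $S$.
\end{definition}

In a state there are at most $|T_1|\le\eta n/8$ claims, and each vertex makes at most $\Delta$ of them. By Proposition~\ref{prop:FP}\,(3) we can therefore always embed a further child of a vertex of $S$ by making one more claim. We call this a \emph{greedy step}.

Given a thin state, an \emph{interval} is a set of vertices of $T_1-S$ which are consecutive in the order inherited from $T_1$. It is \emph{initial} if it contains the first such vertex. If $I$ is an initial interval, then $S\cup I$ is the union of $S$ and an initial segment of $T_1$, so again $O(n^{2/3})$ edges leave $S\cup I$. Consequently $O(n^{2/3})$ edges leave any interval, and we obtain the following.

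\begin{fact}\label{fact:balls}
For any constant $k$ and any interval $I$, all but $o(n)$ vertices $w\in I$ have the property that the ball of radius $k$ around $w$ in $T_1$ is contained in $I$.
\end{fact}

\subsection{The two main lemmas}
Observe that $(B\setminus\{v\},V\setminus R)$ is a room, which we call the \emph{first room}. Our first lemma states that a small part of $T_1$ can be embedded so as to miss hardly more red vertices than a longest path misses vertices in total.

\begin{lemma}\label{lem:main1}
In the first room there is a state $(S,\varphi,\cC)$ such that $S$ is an initial segment of $T_1$ with $|S|\le\theta n$, $\varphi(t_1)=v$, and
\[
|R\setminus\varphi(S)|\le n-L+3\delta n.
\]
\end{lemma}

The second states that the rest of $T_1$ can be used to dispose of all other unwanted vertices.

\begin{lemma}\label{lem:main2}
The map $\varphi$ of Lemma~\ref{lem:main1} can be extended to an embedding of $T_1$ such that for some set $Q\supseteq W\cup Z$,
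\begin{enumerate}
\item $|Q\setminus(R\cup\varphi(T_1))|\le2\delta n$;
\item in $G$, every vertex outside $Q$ has at most $5\eta c/2$ neighbours in $Q\cup\varphi(T_1)$.
\end{enumerate}
\end{lemma}

We also need a version of Theorem~\ref{thm:blackbox} for almost regular subgraphs of $F$, which we derive in Appendix~\ref{app:regular}.

\begin{proposition}\label{prop:regular}
Let $V'$ be a non-empty set of typical vertices such that $F[V']$ has minimum degree at least $(1-4\eta)c$. Then $F[V']$ contains every $\Delta$-tree on at most $|V'|$ vertices.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:oneedge}]
Let $\varphi$ and $Q$ be as in Lemma~\ref{lem:main2}, and set $V'=V\setminus(Q\cup\varphi(T_1))$. By the two lemmas,
\[
|V'|\ge n-|T_1|-(n-L+3\delta n)-2\delta n\ge|T_2|.
\]
Every vertex of $V'$ is typical, and its degree in $F[V']$ is at least $(1-\eta)c-5\eta c/2-K/2\ge(1-4\eta)c$. By Proposition~\ref{prop:regular} there is a copy of $T_2$ in $F[V']$, and we let $u$ be the image of $t_2$.
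\end{proof}

\section{The covering algorithm}\label{sec:cover}

In this section we work in an arbitrary room $(U,A)$. The structures to be covered will be described as follows.

\begin{definition}[Gadget]
A \emph{gadget} is a subgraph $\Gamma$ of $F-U$ together with an \emph{entry} in $V(\Gamma)\cap A$ and a subset of $V(\Gamma)$ called the \emph{load}. A vertex $w$ of $T_1$ \emph{fits $\Gamma$ within depth $h$} if there is a subtree $S_w$, consisting of $w$ and some descendants at distance at most $h$ from $w$, and an embedding of $S_w$ into $\Gamma$ which
\begin{itemize}
\item maps $w$ to the entry;
\item covers the load;
\item maps every vertex with a child outside $S_w$ to $A$.
\end{itemize}
A partial embedding of $T_1$ \emph{serves} $\Gamma$ if the part of it which lies in $V(\Gamma)$ is an embedding of this kind.
\end{definition}

\begin{lemma}\label{lem:cover}
Let $\tau,\xi\in(0,1]$ and an integer $h\ge1$ be constants. Let $(S,\varphi,\cC)$ be a thin state, and let $\cG$ be a family of at most $\tau n$ vertex-disjoint gadgets which avoid $\varphi(S)$. Suppose that an initial interval $I$ contains at least
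\[
\Delta^{2h+6}\sqrt\tau\,n
\]
vertices which fit every gadget of $\cG$ within depth $h$. Then the state can be extended to a thin state on $S\cup I$ which serves all but at most $\xi n$ gadgets of $\cG$, and which maps each vertex of $I$ either to $U$ or to a served gadget of $\cG$.
\end{lemma}

\subsection{Main algorithm}
As in~\cite{Montgomery}, we proceed in stages and allow longer connections as the gadgets become scarcer. Call a vertex of $I$ \emph{marked} if it fits every gadget within depth $h$. Let $a_i\coloneqq\lceil m/D^i\rceil$, and let $i^*$ be a constant with $a_{i^*}\le\xi n$.

Since $\Delta^4/\sqrt D\le1/2$, we can divide $I$ into consecutive intervals $I_0,\dots,I_{i^*}$ such that $I_i$ contains at least $2\Delta^{4i+2h+3}D^{-i/2}\sqrt\tau\,n$ marked vertices. Set $k=2i+1+h$. A ball of radius $2k$ in $T_1$ has at most $\Delta^{2k+1}=\Delta^{4i+2h+3}$ vertices. By Fact~\ref{fact:balls}, we may therefore greedily select at least
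\begin{equation}\label{eq:selected}
D^{-i/2}\sqrt\tau\,n
\end{equation}
marked vertices whose balls of radius $k$ are pairwise disjoint and contained in $I_i$. Since $t_1\notin I_i$, each selected vertex has an ancestor at distance $2i+1$, which we call its \emph{source}.

Given a valid set $\cC$ of claims, an \emph{$i$-link} from a vertex $x_0$ is a path $x_0x_1\dots x_iy_i\dots y_1y_0$ in $F$ such that $y_0$ is the entry of an unserved gadget, the internal vertices lie in $U\setminus Y(\cC)$, and $\cC$ remains valid when we add the claims $(x_{l-1},x_l)$ and $(y_{l-1},y_l)$ for $1\le l\le i$.

\begin{definition}[Covering algorithm]
We perform stages $i=0,\dots,i^*$. In stage $i$ we consider the vertices $z\in I_i$ in order.
\begin{itemize}
\item If $z$ has not yet been embedded, we embed it by a greedy step.
\item If $z$ is the source of a selected vertex $w$, we then look for an $i$-link from $\varphi(z)$.
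\begin{itemize}
\item If there is one, we add its claims, embed the path from $z$ to $w$ along it, and serve the gadget at its end using $S_w$.
\item Otherwise we say that $z$ \emph{fails}, and move on.
\end{itemize}
\end{itemize}
\end{definition}

\subsection{Analysis of the algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
The balls around the selected vertices are disjoint, so a source is embedded only when it is considered, and at that time none of its descendants has been embedded. Thus each step is well-defined and produces a state, and stage $i$ embeds precisely the vertices of $I_i$. It remains to show, by induction on $i$, that fewer than $a_i$ gadgets are unserved after stage $i$.

Let $r\le\tau n$ be the number of unserved gadgets at the start of stage $i$. We also have $r\le D^{-i}n$. This is trivial for $i=0$, and follows from $r<a_{i-1}$ otherwise. Hence $r\le D^{-i/2}\sqrt\tau\,n$, and by~\eqref{eq:selected} there are at least $r$ sources in $I_i$.

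Suppose that at least $a_i$ gadgets are unserved at the end of the stage. Then at most $r-a_i$ sources succeeded, so at least $a_i$ failed. Let $X_0$ consist of the images of $a_i$ failed sources, and let $Y_0$ consist of the entries of $a_i$ unserved gadgets. Starting from the claims present at the end of the stage, we use Proposition~\ref{prop:FP}\,(3) to construct, for $l=1,\dots,i$, sets $X_l$ and $Y_l$ of $a_{i-l}$ newly claimed vertices each. Here the vertices of $X_l$ are claimed by those of $X_{l-1}$, the vertices of $Y_l$ by those of $Y_{l-1}$, and no vertex makes more than $D$ new claims. This is possible because $a_{i-l}\le Da_{i-l+1}$ and $\Delta+D\le2D$, and because the total number of claims is at most $|T_1|+5m\le\eta n/4$.

The sets $X_i$ and $Y_i$ are disjoint and have size $m$, so by~\ref{P:joined} they are joined by an edge. Following the claims backwards from its ends, we obtain an $i$-link from the image of a failed source $z$. When $z$ was considered, the gadget at the end of this link was unserved and the set of claims was a subset of the final one. By Proposition~\ref{prop:FP}\,(2), the path was already an $i$-link at that time, which contradicts the failure of $z$.
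\end{proof}

\section{Red vertices: Proof of Lemma~\ref{lem:main1}}\label{sec:red}

We work in the first room, and fix a longest path $P$ of $G$. We will use two kinds of gadget.

A \emph{segment} is a component of the graph formed by those edges of $P$ which meet $R$. Each segment is a path within a cluster, and it has at most $2s$ edges if this cluster has weight~$s$. Apart from at most two segments, which contain an end of $P$, both ends of a segment are blue. We regard such a segment as a gadget whose entry is one of its ends and whose load is its set of red vertices. Call a vertex $w$ of $T_1$ \emph{$j$-bare} if there is a descending path $w=w_0,\dots,w_{2j}$ in which each of $w_0,\dots,w_{2j-1}$ has exactly one child. For $s\le j$, a $j$-bare vertex fits every such segment in a cluster of weight $s$ within depth $2s$.

A \emph{spike} is an edge at the red vertex of a cluster of weight one. Its entry is its blue end and its load is its red end. Any parent of a leaf fits every spike within depth one.

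\begin{proof}[Proof of Lemma~\ref{lem:main1}]
We start from the state which maps $t_1$ to $v$ and has no claims. Consider the first two consecutive intervals of $\nu\coloneqq\lfloor\theta n/3\rfloor$ vertices each. Name them $I$ and $I'$ in such a way that $I$ contains $\ell$ leaves and $I'$ contains at least $\ell$ leaves. Let $j$ be the largest integer in $\{0,\dots,s_0\}$ with $10j\ell\le\nu$. We first determine which gadgets these intervals can serve.

Since $o(n)$ edges leave $I$, the vertices of $I$ have at most $\nu+o(n)$ children in total. Hence at most $\ell+o(n)$ of them have two or more children, and at most $2\ell+o(n)$ do not have exactly one child. Starting from a vertex which is not $j$-bare and following only children, we reach a vertex without exactly one child in fewer than $2j$ steps. By Fact~\ref{fact:balls}, the number of $j$-bare vertices in $I$ is therefore at least
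\[
\nu-4j\ell-o(n)\ge\frac{\nu}{2}\ge\sum_{s=1}^{j}\big\lceil\Delta^{4s+6}e^{-0.4cs}n\big\rceil.
\]
By Lemma~\ref{lem:clusters}, at most $e^{-0.8cs}n$ segments lie in clusters of weight $s$. If $j\ge1$, we may thus divide $I$ into $j$ intervals, and apply Lemma~\ref{lem:cover} with $h=2s$ and $\tau=e^{-0.8cs}$ to the $s$-th interval and the segments in clusters of weight $s$.

If $j<s_0$, then $\ell>\nu/(10(j+1))$, so the number of parents of leaves in $I'$ is at least
\[
\frac{\ell-o(n)}{\Delta}\ge\frac{\theta n}{40\Delta(j+1)}\ge\Delta^8e^{-0.4c(j+1)}n.
\]
In this case we may apply Lemma~\ref{lem:cover} with $h=1$ to $I'$ and any family of at most
\[
b\coloneqq\lfloor e^{-0.8c(j+1)}n\rfloor
\]
spikes which are disjoint from each other and from the segments just used. Note that at most $b$ red vertices lie in clusters of weight greater than $j$.

We embed $I$ and $I'$ in the order in which they occur, using the spikes specified below. An interval with no gadgets to serve is embedded by greedy steps. We always take $\xi=\delta/(s_0(s_0+1))$, and we omit the two exceptional segments and any gadget containing $v$. There are at most $s_0+1$ applications of Lemma~\ref{lem:cover} and every load has at most $s_0$ vertices. So the omitted and unserved gadgets contain at most $\delta n+3s_0$ red vertices in total. It remains to show that at most $n-L+\delta n$ red vertices lie in none of the chosen segments and spikes.

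\medskip\noindent\textbf{Case 1: $j=s_0$.}\\
We use no spikes. At most $n-L$ red vertices are not on $P$, and at most $b\le\delta n$ lie in clusters of weight greater than $j$. All others lie in chosen segments.

\medskip\noindent\textbf{Case 2: $1\le j<s_0$.}\\
At most two vertices of degree one lie on $P$. By~\ref{P:low} and Lemma~\ref{lem:clusters}, the number of vertices of degree one which are not on $P$ and lie in clusters of weight one is at least
\[
ce^{-c}n/2-2-e^{-1.6c}n\ge b.
\]
We choose the spikes at exactly $b$ of them. Their clusters are distinct and contain no segments. The chosen segments miss at most $(n-L)+b$ red vertices, and $b$ of these lie in spikes, which leaves at most $n-L$.

\medskip\noindent\textbf{Case 3: $j=0$.}\\
No segments are used. We choose one spike in every cluster of weight one which is not an isolated vertex, giving at most $|R|\le b$ spikes. By~\ref{P:low} and Lemma~\ref{lem:clusters}, the number of red vertices which they miss is at most
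\[
2e^{-c}n+e^{-1.6c}n\le ce^{-c}n/2-2\le n-L.
\]

In each case we obtain the required state on $S=\{t_1\}\cup I\cup I'$.
\end{proof}

\section{A second peeling process: Proof of Lemma~\ref{lem:main2}}\label{sec:second}

Let $(S,\varphi,\cC)$ be the state given by Lemma~\ref{lem:main1}. To keep the unused part of the graph almost regular, we would like to embed the rest of $T_1$ mainly within the small set $U_0$. However, the vertices which we have to cover need not have any neighbours in $U_0$. Indeed, since $Z$ is arbitrary, all of their neighbours may need to be covered as well. We therefore provide each of them with a private tree leading to well-behaved vertices.

\subsection{Constructing the gadgets}

\begin{definition}[Second peeling process]
Initially let $Q=W\cup Z\cup\varphi(S)$. Extending $\cC$ in the first room by Proposition~\ref{prop:FP}\,(3), we let every vertex of $Q\setminus R$ claim $D$ new vertices, called its \emph{offspring}. At any time, $Q^+$ denotes the union of $Q$ and all offspring. As long as some vertex outside $Q$ has at least $\eta c/8$ neighbours in $Q^+$ in the graph $G$, we add it to $Q$ and let it claim $D$ offspring in the same way.
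\end{definition}

\begin{claim}\label{claim:stop}
The process is well-defined, and it stops with $|Q|\le4\theta n$ and $|Q^+|\le5D\theta n$.
\end{claim}

\begin{proof}
Initially $|Q|\le3\theta n$. As long as at most $\lceil\theta n\rceil$ vertices have been added, we have $|Q^+|\le5D\theta n$. In particular there are fewer than $\eta n/4$ claims, and each vertex makes at most $\Delta+D\le2D$, so Proposition~\ref{prop:FP}\,(3) applies. If $\lceil\theta n\rceil$ vertices were added, then at that time $Q^+$ would span at least $\theta n\cdot\eta c/16$ edges. But by~\ref{P:sparse} it spans at most
\[
(\sqrt c+15D\theta c)\cdot5D\theta n<\theta n\cdot\eta c/16.\qedhere
\]
\end{proof}

From now on $Q$ and $Q^+$ denote the final sets. Each vertex is an offspring of at most one vertex, and no offspring lies in $R\cup\varphi(S)$. We define $Q_1\coloneqq Q\setminus R$ and
\[
Q_{h+1}\coloneqq\{x\in Q_h:\text{fewer than $\Delta$ offspring of $x$ lie outside }Q_h\}.
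\]
Every vertex of $Q_{h+1}$ has at least $D/2$ offspring in $Q_h$, and so
\begin{equation}\label{eq:heights}
|Q_h|\le\tau_hn,\qquad\text{where }\tau_h\coloneqq4\theta(D/2)^{-(h-1)}.
\end{equation}
The \emph{height} of $x\in Q_1$ is the largest $h$ with $x\in Q_h$, and vertices outside $Q$ have height zero. A vertex $x$ of height $h\ge1$ has at least $\Delta$ offspring of smaller height. We fix $\Delta$ of them and call them the \emph{successors} of $x$. This defines a rooted forest in $F[Q^+]$, and we write $\Gamma(x)$ for its subtree rooted at $x$. The tree $\Gamma(x)$ has depth at most $h$, and its terminal vertices (those without successors) lie outside $Q$. By~\eqref{eq:heights} we have $h\le1+\log n/\log(D/2)$, so $\Gamma(x)$ has at most $\Delta^{h+1}=O(\sqrt n)$ vertices.

Every vertex outside $Q$ is typical, and so has at least $\eta c/2-\eta c/8-K/2\ge K/3$ neighbours in $U_0\setminus Q^+$ in the graph $F$. Together with Claim~\ref{claim:stop}, this shows that
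\[
(U_0\setminus Q^+,\;V\setminus Q)
\]
is a room, which we call the \emph{second room}. In this room we regard $\Gamma(x)$ as a gadget with load $\{x\}$, whose entry is any one of its terminal vertices.

\begin{claim}\label{claim:fit}
If $x$ has height $h\ge1$, then any vertex $w$ of $T_1$ which has a descendant at distance $h$ fits $\Gamma(x)$ within depth $2h$.
\end{claim}

\begin{proof}
The path from the entry to $x$ has length at most $h$, and we map a descending path starting at $w$ onto it. Now, whenever a vertex of $T_1$ has been mapped to a non-terminal vertex $y$, we map its remaining children to unused successors of $y$. There are at most $\Delta-1$ such children, and at most one successor of $y$ lies on the initial path, so this is possible. The procedure ends within depth $2h$, and at the end only vertices mapped to terminal vertices can have children which are not embedded.
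\end{proof}

\subsection{Completing the embedding}

\begin{proof}[Proof of Lemma~\ref{lem:main2}]
We first move to the second room. Since $S$ is an initial segment, there are $O(\log n)$ vertices $z\in S$ with a child outside $S$, and their images lie in $Q_1$. These images are not offspring of any vertex, so the trees $\Gamma(\varphi(z))$ are disjoint, and each meets $\varphi(S)$ only in its root. We embed descendants of each $z$ into $\Gamma(\varphi(z))$, mapping children to successors until terminal vertices are reached. This embeds $O(\sqrt n\log n)$ further vertices, and the whole image lies in $Q^+$. Together with the empty set of claims, we obtain a thin state in the second room.

Let $h_0\ge1$ be a constant with $\tau_{h_0+1}\le\delta$. We perform rounds $h=h_0,h_0-1,\dots,1$ in this order. In round $h$, let $\cG_h$ be the family of gadgets $\Gamma(x)$ for which $x$ has height $h$ and is not in the current image. Heights decrease strictly along the forest, so these gadgets are disjoint.

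We claim that they also avoid the current image. Suppose that a vertex $y\ne x$ of $\Gamma(x)\in\cG_h$ has been used. As $y$ is an offspring, it lies neither in $\varphi(S)$ nor in $U_0\setminus Q^+$. It was therefore used within some tree $\Gamma(x')$, where either $x'\in\varphi(S)$ or $x'$ has height greater than~$h$. In both cases $x'\notin V(\Gamma(x))$, so $x$ lies on the path from $x'$ to $y$ in the forest. The part of $\Gamma(x')$ which was used at that time is connected and contains $x'$ and $y$. Hence $x$ has been used, a contradiction.

Let $I$ be the initial interval of $\lceil\Delta^{5h+7}\sqrt{\tau_h}\,n\rceil$ vertices. By Fact~\ref{fact:balls}, all but $o(n)$ of them have an ancestor at distance $h$ in $I$. So at least
\[
(|I|-o(n))\Delta^{-h}\ge\Delta^{4h+6}\sqrt{\tau_h}\,n
\]
vertices of $I$ have a descendant at distance $h$. By Claim~\ref{claim:fit} and~\eqref{eq:heights}, we may apply Lemma~\ref{lem:cover} to $I$ and $\cG_h$ with depth $2h$, $\tau=\tau_h$ and $\xi=\delta/h_0$. The tree $T_1$ is large enough for all rounds, because
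\[
\sum_{h\ge1}\Delta^{5h+7}\sqrt{\tau_h}\le4\Delta^{12}D^{-4}\le D^{-3},
\]
whereas $|T_1|\ge n/D^2$ and $|S|\le\theta n$. After the last round we embed the rest of $T_1$ by greedy steps.

A vertex of $Q\setminus R$ which is not in $\varphi(T_1)$ either lies in $Q_{h_0+1}$ or is the load of a gadget which was not served in its round. There are at most $\delta n+h_0\xi n=2\delta n$ such vertices, which proves~(1). Finally $Q\cup\varphi(T_1)\subseteq Q^+\cup U_0$, and a vertex outside $Q$ has at most $\eta c/8+2\eta c$ neighbours in this set. This proves~(2).
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{Dependence on the maximum degree}
Some lower bound on $c$ in terms of $\Delta$ is necessary in Theorem~\ref{thm:main}. If $\Delta$ is large compared to $c$, then whp $G(n,c/n)$ has fewer than $n/(4\Delta)$ vertices of degree at least $\Delta$, while a $\Delta$-tree on $n/2$ vertices can have about $n/(2\Delta)$. We made no attempt to optimise $C_0$, and it is natural to ask whether $c\ge C\Delta\log\Delta$ suffices for some constant $C$. Our method does not reach this range, since Theorem~\ref{thm:blackbox} alone requires degrees of order at least $\Delta^8$. For the same reason, it does not give the bound $c^*(\Delta,\eps)=O(\Delta\log(1/\eps))$ uniformly in both parameters.

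\subsection{The error term}
Our proof gives no explicit bound on $L(G)-u_\Delta(G)$ beyond $o(n)$. The difference between the longest path and the longest cycle is whp $O(\log n)$ for $c\ge20$~\cite{Anastos}, and one may ask whether $L(G)-u_\Delta(G)$ is equally small.

\appendix

\section{Probabilistic lemmas}\label{app:prob}

We use the following standard consequence of the local convergence of $G(n,c/n)$ (see e.g.~\cite[Chapter~2]{Hofstad}). If a property of a vertex depends only on its ball of some constant radius, then whp the number of vertices with this property is within $o(n)$ of its expectation.

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
The probability that~\ref{P:joined} fails is at most
\[
\binom nm^2e^{-p_1m^2}\le(e\sqrt c)^{2m}e^{-n/2}=o(1).
\]

For~\ref{P:sparse}, fix a size $s$ and let $t=\sqrt c+3cs/n$. The probability that some set of $s$ vertices spans more than $ts$ edges is at most
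\[
\left(\frac{en}{s}\Big(\frac{ecs}{2tn}\Big)^t\right)^s\le\left(\frac{en}{s}\Big(\frac{e\sqrt c\,s}{2n}\Big)^2\Big(\frac e6\Big)^{\sqrt c-2}\right)^s\le\Big(\frac{s}{2n}\Big)^s,
\]
and the sum of this over $1\le s\le n$ is $o(1)$.

By the Chernoff bound, a given vertex fails to be typical with probability at most $e^{-\sqrt c}$. The corresponding events for two vertices are independent once we condition on the status of the pair between them, so their covariance is $O(1/n)$. Chebyshev's inequality now gives~\ref{P:typical}.

For~\ref{P:spectral} we use a theorem of Le, Levina and Vershynin~\cite[Theorem~1.1]{LLV}, which extends a result of Feige and Ofek~\cite{FO}. It states in particular that there is an absolute constant $C$ for which whp the following holds. If we delete all edges of $G$ at any set of at most $10n/c$ vertices, and the resulting graph has maximum degree $d'$ and adjacency matrix $M'$, then
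\[
\|M'-\tfrac cn(J-\mathrm{Id})\|\le C(\sqrt c+\sqrt{d'}).
\]
We apply this to the set of vertices which are not typical, so that $d'\le2c$, and pass to a principal submatrix.

Finally, whp the numbers of vertices of degree zero and one are $(e^{-c}+o(1))n$ and $(ce^{-c}+o(1))n$ respectively. Together with~\eqref{eq:frieze} this gives~\ref{P:low}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
In each step of the peeling process at most $K$ vertices cease to be black, and at all times no red vertex has a black neighbour. Let $s^*=\lfloor n/(100K)\rfloor$. If the process lasts for $s^*$ steps, then there are disjoint sets of $s^*$ and at least $0.99n$ vertices with no edge between them. This has probability at most $4^ne^{-0.99cs^*}=o(1)$. So whp $|R|<s^*$ and $|B|\ge0.99n$.

Call a vertex \emph{$s$-enclosed} if it belongs to a set of $s$ vertices which, together with all their neighbours, lie in a connected subgraph of $G$ of order at most $Ks$. Every blue vertex is adjacent to the red vertex which caused it to be coloured, so a cluster of weight $s$ has at most $Ks$ vertices and its red vertices are $s$-enclosed. By counting spanning trees, for $s<s^*$ the expected number of $s$-enclosed vertices is at most
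\[
s\sum_{i=s}^{Ks}\binom nii^{i-2}\Big(\frac cn\Big)^{i-1}2^ie^{-0.99cs}\le Ks^2(2ec)^{Ks}e^{-0.99cs}n\le e^{-0.9cs}n.
\]
Fix $s\le s_0+1$ and a constant $s_1\ge s$. Whether a vertex is $s'$-enclosed depends only on its ball of radius $Ks'+1$. Hence whp at most $2e^{-0.9cs}n$ vertices are $s'$-enclosed for some $s\le s'\le s_1$. By Markov's inequality, the probability that more than $e^{-0.9cs}n$ vertices are $s'$-enclosed for some $s_1<s'<s^*$ is at most $2e^{-0.9c(s_1+1-s)}$. Since $s_1$ is arbitrary and $3e^{-0.9cs}\le e^{-0.8cs}$, the lemma follows.
\end{proof}

\section{Proof of Proposition~\ref{prop:regular}}\label{app:regular}

Let $H_0=F[V']$ and let $M_0$ be its adjacency matrix. This graph is obtained from $G[V']$ by deleting a graph of maximum degree at most $K/2$, so~\ref{P:spectral} gives
\begin{equation}\label{eq:norm}
\|M_0-\tfrac cnJ\|\le\eta c.
\end{equation}
Set $a=60\eta c$, let $d$ be the largest even integer not exceeding $(1-4\eta)c-a$, and define $g(x)=\deg_{H_0}(x)-d$. Then $a\le g(x)\le1.1a$ for all $x\in V'$, and $g(V')\coloneqq\sum_{x\in V'}g(x)$ is even.

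It suffices to find a spanning subgraph of $H_0$ in which each vertex $x$ has degree $g(x)$. Indeed, deleting its edges leaves a $d$-regular graph $H$. Since $J$ vanishes on vectors with sum zero, \eqref{eq:norm} gives $\lambda(H)\le\eta c+1.1a=67\eta c$. Thus $d/\lambda(H)\ge D/134$, and Theorem~\ref{thm:blackbox} applies.

By Tutte's factor theorem~\cite{Tutte}, the required subgraph exists if for all disjoint $X,Y\subseteq V'$,
\begin{equation}\label{eq:tutte}
g(X)-g(Y)+\sum_{y\in Y}\deg_{H_0-X}(y)\ge q(X,Y),
\end{equation}
where $q(X,Y)$ is the number of components $C$ of $H_0-(X\cup Y)$ for which $g(C)+e(C,Y)$ is odd.

By~\eqref{eq:norm}, a set $C\subseteq V'$ with $|C|\le n/2$ satisfies $2e(C)\le(1/2+\eta)c|C|$, so at least $c|C|/3$ edges of $H_0$ leave it. In particular $H_0$ is connected, and~\eqref{eq:tutte} holds for $X=Y=\emptyset$ because $g(V')$ is even. Otherwise, all but at most one component of $H_0-(X\cup Y)$ sends at least $c/3$ edges to $X\cup Y$, and so
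\[
q(X,Y)\le1+3(1+\eta)|X\cup Y|\le5|X\cup Y|.
\]

If $|X|\ge1.2|Y|$, then the left-hand side of~\eqref{eq:tutte} is at least
\[
a|X|-1.1a|Y|\ge a|X|/12\ge5|X\cup Y|.
\]
If $|X|<1.2|Y|$, then $|X|\le6n/11$, and~\eqref{eq:norm} gives
\[
e(X,Y)\le\frac cn|X||Y|+\eta c\sqrt{|X||Y|}\le0.6c|Y|.
\]
In this case the left-hand side of~\eqref{eq:tutte} is at least
\[
\big((1-4\eta)c-0.6c-1.1a\big)|Y|\ge c|Y|/4\ge5|X\cup Y|.
\]
This verifies~\eqref{eq:tutte} and completes the proof.\qed

\end{document}
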